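\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof for a family of maximum $2$-scattered subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum $h$-scattered subspaces are the geometric counterpart of a class of MRD codes. Bartoli, Ghiandoni, Giannoni and Marino found the first maximum $2$-scattered $\F_q$-subspaces of $V(4,q^6)$, for $q$ an odd power of $2$, and verified them by a long case analysis. In this paper we give a short proof of their theorem by linear algebra over $\F_{q^2}$. The same method determines all the prime powers $q$ for which their subspaces are $2$-scattered, and gives explicit maximum $2$-scattered subspaces of $V(r,q^6)$ for every $q$ and every $r\geq 4$.
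\end{abstract}

\section{Introduction}

Scattered subspaces were introduced by Blokhuis and Lavrauw \cite{BL}. They are used in finite geometry to construct blocking sets and two-intersection sets, and in coding theory to construct maximum rank distance (MRD) codes; see \cite{Sheekey,ZZ}.

We begin with the terminology. Let $q$ be a prime power, let $V=V(r,q^n)$ be an $r$-dimensional $\F_{q^n}$-vector space, and let $U$ be an $\F_q$-subspace of $V$. The \emph{weight} in $U$ of an $\F_{q^n}$-subspace $W$ is $\dim_{\F_q}(U\cap W)$. The following notion is due to Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ}.

\begin{definition}
Let $0<h<r$. The subspace $U$ is $h$-scattered if it spans $V$ over $\F_{q^n}$ and no $h$-dimensional $\F_{q^n}$-subspace has weight greater than $h$ in $U$.
\end{definition}

By \cite[Theorem 2.3]{CMPZ}, an $h$-scattered subspace either has dimension $r$ or satisfies
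\begin{equation}\label{bound}
\dim_{\F_q}U\leq \frac{rn}{h+1}.
\end{equation}
It is called \emph{maximum} if its dimension is as large as possible. In particular, a $2$-scattered subspace of $V(r,q^6)$ of dimension $2r$ is maximum.

For $h=2$, the first space left open by the constructions of \cite{CMPZ} was $V(4,q^6)$. It was treated by Bartoli, Ghiandoni, Giannoni and Marino \cite{BGGM}, who obtained the following result. Here $\Tr_{q^6/q^2}$ is the trace from $\F_{q^6}$ to $\F_{q^2}$.

\begin{main}
Let $q$ be an odd power of $2$, let $s\in\{1,5\}$, and let $\sigma$ be the automorphism $x\mapsto x^{q^s}$ of $\F_{q^6}$. Then
\begin{equation}\label{formU}
U_s:=\{(x,y,x^{\sigma^2}+y^\sigma,x^\sigma+y^{\sigma^3}) : x,y\in\F_{q^6},\ \Tr_{q^6/q^2}(x)=\Tr_{q^6/q^2}(y)=0\}
\end{equation}
is a maximum $2$-scattered $\F_q$-subspace of $\F_{q^6}^4$.
\end{main}

The proof in \cite{BGGM} first bounds the weights of the $1$-dimensional subspaces and of certain hyperplanes. It then counts the solutions of a system with four parameters, by polynomial elimination in ten cases. We know of no other proof for the subspaces $U_s$.

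Further examples have appeared since. Bartoli, Ghiandoni, Giannoni, Marino and Neri \cite{BGGMN} showed that $V(r,q^6)$ contains a $2$-scattered subspace of dimension $2r$ for every $q$ and every $r\geq3$. For $r=4$ they count the bad parameters in a family of subspaces, and use a computer for $q=2$. For $r\geq5$ coprime to $6$ they prove that
\begin{equation}\label{coprime}
\{x+\varepsilon\rho\, x^{q^r}:x\in\F_{q^{2r}}\}\subseteq\F_{q^{6r}},\qquad \varepsilon\in\F_{q^6}\setminus\F_{q^2},\quad \rho\in\F_{q^r}\setminus\F_q,
\end{equation}
is maximum $2$-scattered. The probabilistic construction of Giannoni and Neri \cite{GN} applies to $h=2$, $n=6$ when $r\geq5$. Giannoni \cite{G} studied subspaces parametrized by sums of iterates of a semilinear map $P$. He characterized the maximum scattered subspaces $\{uz+Pz\}$ in dimension $r=2$, and used longer sums to obtain maximum $h$-scattered subspaces for large $r$. For $h=2$ and $n=6$, \cite[Theorem 1.5]{G} requires $r>18$.

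In this paper we prove the Main Theorem in two steps. In Section \ref{sec:prel} we show that $\{w+\varepsilon Pw:w\in\F_{q^2}^r\}$ is maximum $2$-scattered whenever $P$ has no invariant subspace of dimension $1$, $2$ or $3$. In Section \ref{sec:proof} we show that $U_s$ has this form up to a scalar, and that the corresponding map $P$ cyclically permutes five vectors with sum zero. The theorem then follows from the irreducibility of $X^4+X^3+X^2+X+1$ over $\F_q$.

The closest earlier result to the first step is \cite[Theorem 1.3]{BGGMN} on the subspaces \eqref{coprime}, which it extends. The division of the $3$-dimensional $\F_q$-subspaces of $\F_{q^6}$ according to their $\F_{q^2}$-span is already used there, and leads, through trace duality, to an equation of degree at most three for $\rho^2$. The description of subspaces by semilinear maps and Lemmas \ref{lem:direct} and \ref{lem:irr} appear, in essence, in \cite{G}. What we add is a direct argument with invariant subspaces, which needs no duality and reaches $r=4$, and the identification of $U_s$.

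The last two sections are not needed for the Main Theorem. In Section \ref{sec:allq} we decide for every prime power $q$ whether $U_s$ is $2$-scattered, and in Section \ref{sec:codes} we deduce the existence results of \cite{BGGM,BGGMN} for arbitrary $r$.

\section{Preliminary results}\label{sec:prel}

In this section $q$ is any prime power. From now on we write
\[
K:=\F_{q^2},\qquad L:=\F_{q^6},\qquad \bar a:=a^q\quad(a\in K).
\]
An additive map $P\colon K^r\to K^r$ is \emph{semilinear} if $P(aw)=\bar a\,Pw$ for all $a\in K$ and $w\in K^r$. In this case $P^2$ is $K$-linear. An \emph{invariant subspace} of $P$ is a $K$-subspace $S$ with $PS\subseteq S$; its dimension is taken over $K$.

The first lemma is a known criterion; cf.\ \cite[Lemma 2.1]{G}.

\begin{lem}\label{lem:direct}
Let $r\geq3$ and let $U$ be an $\F_q$-subspace of $L^r$ of dimension $2r$. Suppose that every $3$-dimensional $\F_q$-subspace of $L$ has a basis $\lambda_1,\lambda_2,\lambda_3$ for which the sum $\lambda_1U+\lambda_2U+\lambda_3U$ is direct. Then $U$ is maximum $2$-scattered.
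\end{lem}
\begin{proof}
Such a sum has $\F_q$-dimension $6r$, so $U$ spans $L^r$ over $L$. Let $u_1,u_2,u_3\in U$ be $\F_q$-independent and let $\sum_j\mu_ju_j=0$ with $\mu_j\in L$. Choose $\lambda_1,\lambda_2,\lambda_3$ as in the statement so that $\mu_j=\sum_ia_{ij}\lambda_i$ with $a_{ij}\in\F_q$. Directness gives $\sum_ja_{ij}u_j=0$ for each $i$, so all the $a_{ij}$ vanish. Hence $u_1,u_2,u_3$ are $L$-independent, and no $2$-dimensional $L$-subspace contains them.
\end{proof}

\begin{thm}\label{thm:crit}
Let $r\geq4$, let $\varepsilon\in L\setminus K$, and let $P$ be a semilinear map of $K^r$ with no invariant subspace of dimension $1$, $2$ or $3$. Then
\[
U(P,\varepsilon):=\{w+\varepsilon Pw: w\in K^r\}
\]
is a maximum $2$-scattered $\F_q$-subspace of $L^r$, of dimension $2r$.
\end{thm}
\begin{proof}
The elements $1,\varepsilon,\varepsilon^2$ form a $K$-basis of $L$, so $U(P,\varepsilon)$ has dimension $2r$. Let $C$ be a $3$-dimensional $\F_q$-subspace of $L$. By Lemma \ref{lem:direct}, it is enough to find a basis $\lambda_1,\lambda_2,\lambda_3$ of $C$ such that
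\begin{equation}\label{rel}
\sum_{i=1}^3\lambda_i(w_i+\varepsilon Pw_i)=0,\qquad w_i\in K^r,
\end{equation}
forces $w_1=w_2=w_3=0$. Fix $\kappa\in K\setminus\F_q$.

\medskip
\noindent\textbf{Case 1.} $C\cap\kappa C=\{0\}$.

Then $C+\kappa C=L$, so any basis $\lambda_1,\lambda_2,\lambda_3$ of $C$ is a $K$-basis of $L$. Write $\lambda_j/\varepsilon=\sum_im_{ij}\lambda_i$ with $m_{ij}\in K$. Dividing \eqref{rel} by $\varepsilon$ and taking the coefficient of $\lambda_i$, we get
\[
Pw_i=-\sum_{j}m_{ij}w_j,\qquad i=1,2,3.
\]
Thus $\langle w_1,w_2,w_3\rangle_K$ is invariant, and hence it is zero.

\medskip
\noindent\textbf{Case 2.} $C\cap\kappa C\neq\{0\}$.

Then $C$ has a basis $\lambda,\lambda\kappa,\lambda\gamma$, where necessarily $\gamma\notin K$, and \eqref{rel} becomes
\begin{equation}\label{rel2}
(w_1+\kappa w_2)+\varepsilon(Pw_1+\kappa Pw_2)+\gamma w_3+\gamma\varepsilon Pw_3=0.
\end{equation}
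Let $\alpha$ and $\beta$ be the coefficients of $\varepsilon^2$ in $\gamma$ and in $\gamma\varepsilon$, with respect to the basis $1,\varepsilon,\varepsilon^2$. They are not both zero: if $\alpha=0$, then $\gamma\in K+\beta\varepsilon$, and $\gamma\notin K$. The coefficient of $\varepsilon^2$ in \eqref{rel2} is $\alpha w_3+\beta Pw_3=0$. Hence $\langle w_3\rangle_K$ is invariant, and $w_3=0$.

Now \eqref{rel2} gives $w_1=-\kappa w_2$ and $0=Pw_1+\kappa Pw_2=(\kappa-\bar\kappa)Pw_2$. So $\langle w_2\rangle_K$ is invariant too, and $w_2=w_1=0$.
\end{proof}

To check the hypothesis on $P$ we use a standard fact on semilinear maps; cf.\ \cite{D} and \cite[Lemma 2.2]{G}.

\begin{lem}\label{lem:irr}
Let $P$ be a bijective semilinear map of $K^r$, and suppose that $g(P^2)=0$ for an irreducible polynomial $g\in\F_q[X]$. Then every nonzero invariant subspace $S$ of $P$ has dimension at least $\deg g$.
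\end{lem}
\begin{proof}
Let $f\in K[X]$ be the minimal polynomial of $P^2$ on $S$, and let $\bar f$ be obtained by conjugating its coefficients. Since $\bar f(P^2)P=Pf(P^2)$ and $PS=S$, the map $\bar f(P^2)$ also vanishes on $S$. So $\bar f=f$, that is, $f\in\F_q[X]$. As $f$ is a nonconstant divisor of $g$, we get $\dim_KS\geq\deg f=\deg g$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Assume that $q\equiv2\pmod3$, as is the case for every odd power of $2$. Let $\omega\in K$ be a root of $X^2+X+1$, so that $\bar\omega=\omega^2\neq\omega$. Define $A,B\colon K^4\to K^4$ by
\begin{equation}\label{AB}
\begin{aligned}
A(a,b,c,d)&:=(a,\ b,\ \omega a+\omega d,\ \omega c+\omega^2d),\\
B(a,b,c,d)&:=(\bar c,\ \bar d,\ \bar b+\omega^2\bar c,\ \bar a+\omega^2\bar b).
\end{aligned}
\end{equation}
The map $A$ is a linear bijection and $B$ is semilinear, so $P:=BA^{-1}$ is semilinear.

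\begin{lem}\label{lem:form}
There are $\theta\in L^*$ and $\varepsilon\in L\setminus K$ such that $U_s=\theta\,U(P,\varepsilon)$.
\end{lem}
\begin{proof}
The automorphism $\sigma$ acts on $K$ as $a\mapsto\bar a$, and $\sigma^2$ generates $\mathrm{Gal}(L/K)$. The norm of $\omega$ from $L$ to $K$ is $\omega^3=1$, so by Hilbert's Theorem 90 there is $\theta\in L^*$ with $\theta^{\sigma^2}=\omega\theta$. Put $\eta:=\theta^\sigma$. Then $\eta^\sigma=\omega\theta$ and $\eta^{\sigma^2}=\omega^2\eta$.

Being eigenvectors of $\sigma^2$ for $\omega$ and $\omega^2$, the elements $\theta$ and $\eta$ are $K$-independent and have trace zero. So they form a $K$-basis of $\ker\Tr_{q^6/q^2}$, and the pairs $(x,y)$ in \eqref{formU} are given by
\[
x=a\theta+\bar c\eta,\qquad y=b\theta+\bar d\eta,\qquad z=(a,b,c,d)\in K^4.
\]
We have
\begin{align*}
x^{\sigma^2}+y^\sigma&=(\omega a\theta+\omega^2\bar c\eta)+(\omega d\theta+\bar b\eta),\\
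x^\sigma+y^{\sigma^3}&=(\omega c\theta+\bar a\eta)+(\omega^2d\theta+\omega^2\bar b\eta).
\end{align*}
Thus $U_s=\{\theta Az+\eta Bz:z\in K^4\}$, and the claim holds with $\varepsilon=\eta/\theta$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $q$ be an odd power of $2$. Evaluating \eqref{AB} at five vectors of $\F_4^4$ gives the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
i& z_i& v_i:=Az_i& Pv_i=Bz_i\\ \hline
0&(0,0,1,0)&(0,0,0,\omega)&(1,0,\omega^2,0)\\
1&(1,0,1,\omega^2)&(1,0,\omega^2,0)&(1,\omega,\omega^2,1)\\
2&(1,\omega,\omega,\omega^2)&(1,\omega,\omega^2,1)&(\omega^2,\omega,1,\omega^2)\\
3&(\omega^2,\omega,\omega,0)&(\omega^2,\omega,1,\omega^2)&(\omega^2,0,1,0)\\
4&(\omega^2,0,0,0)&(\omega^2,0,1,0)&(0,0,0,\omega)
\end{array}
\]
So $Pv_i=v_{i+1}$, with indices modulo $5$, and $v_0+\cdots+v_4=0$. The vectors $v_0,v_1,v_4$ span the hyperplane on which the second coordinate vanishes, and $v_2$ lies outside it. Hence the $v_i$ span $K^4$, and $P$ is bijective.

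Let $g:=X^4+X^3+X^2+X+1$. For each $i$ we have $g(P^2)v_i=v_0+\cdots+v_4=0$, so $g(P^2)=0$. Since $q\equiv\pm2\pmod5$, the order of $q$ modulo $5$ is $4$, and $g$ is irreducible over $\F_q$. By Lemma \ref{lem:irr}, $P$ has no invariant subspace of dimension $1$, $2$ or $3$. By Theorem \ref{thm:crit}, $U(P,\varepsilon)$ is maximum $2$-scattered, and so is its scalar multiple $U_s$.
\end{proof}

\section{The subspaces $U_s$ for arbitrary $q$}\label{sec:allq}

Formula \eqref{formU} defines an $8$-dimensional $\F_q$-subspace for every prime power $q$. The next result shows that the hypothesis of the Main Theorem is sharp in even characteristic, and that the conclusion also holds for some odd $q$, such as $5$, $11$, $41$ and $47$.

\begin{prop}
The subspace $U_s$ is $2$-scattered if and only if $q\equiv2\pmod3$ and either $q$ is even or $13$ is a non-square in $\F_q$.
\end{prop}
\begin{proof}
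Let $\omega\in K$ be a root of $X^2+X+1$, and put
\[
h_1(a,b):=(a,b,-a-\omega b,-\omega^2a-b),\qquad h_2(a,b):=(a,b,-a-\omega^2b,-\omega a-b).
\]

\noindent\textbf{Case 1.} $q\not\equiv2\pmod3$.

Here $\omega\in\F_q$. Let $y\in\ker\Tr_{q^6/q^2}$ and $x:=y^{\sigma^3}+\omega y^{\sigma^2}$. Then $x$ has trace zero, and
\begin{align*}
x^{\sigma^2}+y^\sigma+x+\omega y&=\Tr_{q^6/q^2}(y^\sigma+\omega y)=0,\\
x^\sigma+y^{\sigma^3}+\omega^2x+y&=\Tr_{q^6/q^2}(y)+(1+\omega+\omega^2)y^{\sigma^3}=0.
\end{align*}
So the $2$-dimensional subspace $h_1(L^2)$ has weight at least $4$ in $U_s$.

\medskip
\noindent\textbf{Case 2.} $q\equiv2\pmod3$.

By the Main Theorem we may assume that $q$ is odd. Let $P$ be as in Section \ref{sec:proof}, so that Lemma \ref{lem:form} applies, and put $\delta:=\omega-\omega^2$. From \eqref{AB} we get
\begin{align*}
A(a,b,c,d)&=h_1(a,b),& B(a,b,c,d)&=h_2(\bar c,\bar d)&&\text{if }(c,d)=(a+\delta b,\ \omega a-b),\\
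A(a,b,c,d)&=h_2(a,b),& B(a,b,c,d)&=h_1(\bar c,\bar d)&&\text{if }(c,d)=(\omega a,\ \omega a-\omega b).
\end{align*}
Thus $P$ maps each of the complementary subspaces $H_1:=h_1(K^2)$ and $H_2:=h_2(K^2)$ into the other. In the coordinates $(a,b)$, the map $P^2$ acts on $H_1$ with matrix
\[
\omega^2\begin{pmatrix}1&\delta\\ 1-\omega&1+\delta\end{pmatrix},
\]
whose characteristic polynomial is $f=X^2-\tau X+1$, where $\tau:=2+3\omega^2\notin\F_q$. In particular $PH_1=H_2$, $PH_2=H_1$, and $P$ is bijective. The discriminant $\tau^2-4=3\omega^2(4+3\omega^2)$ has norm $9\cdot13$ over $\F_q$. So $f$ is irreducible over $K$ if and only if $13$ is a non-square in $\F_q$.

If $f$ is irreducible over $K$, then $g:=f\bar f$ is irreducible over $\F_q$, because $f\neq\bar f$. The map $g(P^2)$ vanishes on $H_1$ and commutes with $P$, so it is zero. By Lemma \ref{lem:irr} and Theorem \ref{thm:crit}, $U_s$ is $2$-scattered.

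Otherwise $P^2$ has an eigenvector $w\in H_1$, and $S:=\langle w,Pw\rangle_K$ is a $2$-dimensional invariant subspace. Then $\langle S\rangle_L$ contains the $q^4$ vectors $\theta(v+\varepsilon Pv)$, $v\in S$, so it has weight at least $4$ in $U_s$.
\end{proof}

\section{Other dimensions and rank-metric codes}\label{sec:codes}

In \cite{BGGM}, the Main Theorem is combined with direct sums to reach Bound \eqref{bound} for $h=2$ in $V(r,q^6)$ when $r\geq3$, $r\neq5$, and $q$ is an odd power of $2$. The last two restrictions were removed in \cite[Theorem 1.1]{BGGMN}. Section \ref{sec:prel} gives this stronger statement directly.

\begin{cor}\label{cor:all}
For every prime power $q$ and every $r\geq3$, the space $V(r,q^6)$ contains a maximum $2$-scattered $\F_q$-subspace of dimension $2r$.
\end{cor}
\begin{proof}
For $r=3$ take the classical example $\{(x,x^q,x^{q^2}):x\in L\}$. A hyperplane meets it in the vectors given by the roots of a nonzero polynomial of degree at most $q^2$, and so has weight at most $2$.

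Let $r\geq4$, let $\xi$ be a primitive element of $\F_{q^r}$, and let $Z\in\mathrm{GL}(r,q)$ be the companion matrix of its minimal polynomial. The order of $\xi^2$ is at least $(q^r-1)/2>q^{r/2}-1$, so the minimal polynomial $g$ of $\xi^2$ over $\F_q$ has degree $r$. The semilinear bijection $P\colon w\mapsto Z\bar w$ of $K^r$ satisfies $g(P^2)=g(Z^2)=0$. By Lemma \ref{lem:irr} and Theorem \ref{thm:crit}, the subspace $\{w+\varepsilon Z\bar w:w\in K^r\}$ is maximum $2$-scattered for every $\varepsilon\in L\setminus K$.
\end{proof}

\begin{rem}
Let $r\geq3$ and let the columns of a matrix $G$ form an $\F_q$-basis of a $2$-scattered subspace of $L^r$ of dimension $2r$. Then $G$ generates an $L$-linear MRD code of length $2r$, dimension $r$ and minimum rank distance $4$; see \cite{ZZ,MNT} and \cite[Proposition 2.1]{BGGMN}. Thus $U_s$ gives the $[8,4,4]_{q^6/q}$ MRD codes of \cite{BGGM}, and Corollary \ref{cor:all} gives explicit $[2r,r,4]_{q^6/q}$ MRD codes for every $q$ and every $r\geq3$.
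\end{rem}

\end{document}
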